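\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Superoscillations and the cost of short tunneling times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard models of superluminal tunneling advance a wave packet by
$N$ times its width with a probability exponentially small in $N^2$. We
find the exact optimum over all barriers, for band-limited packets and a
given distortion. The probability is $N^{-N(1+o(1))}$. An explicit array
of $n$ delta functions gives an advance of order $n/\ln n$ widths,
instead of $\sqrt n$, in any prescribed fraction of the free transit
time. We also determine how the cost grows as this fraction decreases,
and show that the quadratic law is unavoidable when the transit time is
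strictly zero.
\end{abstract}

\section{Introduction}

A wave packet which has tunneled through an opaque barrier is found
ahead of a freely moving one, by a distance that can be as large as the
barrier itself \cite{Hartman}. (The theory and the experiments are
reviewed in \cite{CS,Winful}.) This does not conflict with causality.
The transmitted wave is a sum of delayed copies of the incident one, and
the early peak is what remains after they nearly cancel.

Aharonov, Erez and Reznik \cite{AER} identified this cancellation as a
superoscillation \cite{AAPV,Berry}. They showed that an array of $n$
strong delta barriers is crossed in zero time by a packet about
$\sqrt n$ times shorter than the array. The amplitude is exponentially
small in $n$. An advance of $N$ widths thus takes about $N^2$ barriers,
and has a probability exponentially small in $N^2$. Sokolovski and
Akhmatskaya \cite{SA} found the same quadratic law for a rectangular
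barrier, and it also governs cascades of simple negative-delay circuits
\cite{Kitano}. Higher order circuits improve the product of the mid-band
advance and the amplitude bandwidth \cite{KB}, but that product does not
control the phase across the band. Lower bounds on the delay at a single
energy, for a given transmission, appear in \cite{Han}.

The closest work on optimality is that of Macke, S\'egard and Wielonsky
\cite{MSW}, who computed numerically the best causal filter for a given
advance and mean square distortion. They observed that it has zeros in
the causal half plane, so that no barrier, grating or dispersive medium
can realize it. The purpose of this article is to find the best that a
barrier can do.

We use units $\hbar=2m=1$. A \emph{barrier} is a real potential on
$[0,D]$, possibly containing delta functions, with $\int|V|<\infty$ and
no bound states.\footnote{This includes every $V\ge0$ of finite
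strength. Wells are excluded because they speed up even a classical
particle.} Consider the band of wave numbers $k=k_0+q$ with $|q|\le B$,
where $k_0\ge2B$. We say that the barrier gives an \emph{advance} $L$,
with \emph{attenuation} $A$ and \emph{distortion} $\epsilon$
($0<\epsilon\le1$), if its transmission amplitude satisfies
\begin{equation}
t(k)=e^{-A+i\phi_0-iLq-\xi(q)},\qquad |\xi(q)|\le\epsilon
\quad\mbox{for } |q|\le B,
\label{def}
\end{equation}
with a real constant $\phi_0$. Any packet in the band then emerges as a
multiple of the free packet shifted forward by $L$, with a relative
error in norm of at most $e^\epsilon-1$. Its transmission probability is
$e^{-2A}$, within a factor $e^{2\epsilon}$. The narrowest such packet
has the spectrum $\cos(\pi q/2B)$ and the standard deviation
$\Delta x=\pi/2B$. We write
\begin{equation}
N=\frac{L}{\Delta x}=\frac{2LB}{\pi},\qquad \ell=D-L,\qquad
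\eta=\frac{\ell}{D}.
\end{equation}
The transit time is $\ell/v$, where $v=2k_0$. It is the fraction $\eta$
of the free time.

We will show that, with no restriction on the length, the infimum of the
attenuation is exactly
\begin{equation}
A_*=\epsilon\cosh\Lambda_*,\qquad\mbox{where}\quad
\frac{\sinh\Lambda_*}{\Lambda_*}=\frac{N}{2\epsilon}>1 .
\label{exact}
\end{equation}
For large $N/\epsilon$ this gives
$2A_*=N[\ln(N/\epsilon)+\ln\ln(N/\epsilon)+o(1)]$. For any fixed
$\eta$, however small, an attenuation of the same order is achieved by
$O(N\ln N)$ delta functions. For short transit times,
$1\ll\ell B\ll DB$, the least attenuation is given by
$2A\simeq(N/\eta)\ln(\ell B)$. At $\ell=0$ it is of order $N^2$.

These statements concern band-limited packets, whose tails are
necessarily longer than Gaussian ones. The lower bounds hold for every
$k_0\ge2B$. The arrays require $k_0/B$ to be sufficiently large, and we
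do not estimate how large. By scaling, this can be arranged at any
energy by taking a narrow band and a long array.

In section 2 we construct the array and calculate its group delay and
dwell time. Section 3 proves (\ref{exact}) and explains why a barrier
costs more than a general superoscillatory superposition. Section 4
gives the lower bounds for a prescribed transit time.

\section{The group delay and dwell time for an array of unequal
delta-function barriers}

Unless stated otherwise, $o(1)$ refers to the limit
\begin{equation}
\ell B\to\infty,\qquad \eta\le\eta_0<1,\qquad
\epsilon,\ \eta_0\mbox{ fixed}.
\label{limit}
\end{equation}
The fraction $\eta$ is allowed to tend to zero.

\medskip\noindent\textbf{Result 1.} \emph{Fix $0<\sigma<1$. In the limit
(\ref{limit}), and for $k_0/B$ large enough, there is an array of $n+1$
repulsive delta functions in $[0,D]$ which gives the advance $L$ with
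distortion $o(1)$, where}
\begin{equation}
n=(1+o(1))\frac{DB\ln(\ell B)}{\pi\artanh(\sigma\eta)},\qquad
2A\le\frac{1+o(1)}{1-\sigma^2}\Bigl(\frac L\ell+2\Bigr)N\ln(\ell B).
\label{res1}
\end{equation}

Taking $\eta$ fixed and $\sigma$ close to 1, the advance approaches
\begin{equation}
N\simeq2(1-\eta)\artanh(\eta)\,\frac{n}{\ln n}.
\label{count}
\end{equation}
One may also take $\eta=1/\ln N$. The transit time is then a vanishing
fraction of the free time, while $n$ and $A$ are only $O(N\ln^2N)$.

\subsection{Transmission through the array}

We first reduce the problem to the choice of a polynomial. The method is
the standard layer peeling algorithm \cite{BK}; for gratings used in
transmission see \cite{Skaar}.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $p$ be a polynomial of
degree at most $n$, with $|p(z)|\ge1$ for $|z|\le1$. Fix $d$ and $B$.
There are potentials $\sum_{j=0}^n\alpha_j\delta(x-X_j)$, depending on
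$k_0$, with $\alpha_j\ge0$ and $0\le X_j\le nd$, such that}
\begin{equation}
1/t(k_0+q)\to e^{i\vartheta}p(e^{2iqd})\qquad(k_0\to\infty),
\label{poly}
\end{equation}
\emph{with $\vartheta$ a real constant. The convergence is uniform on
the band, and so is that of the $q$ derivative.}

\medskip
To prove this, take $p(0)>0$. By the Fej\'er--Riesz theorem there is a
polynomial $\tilde p$ of degree at most $n$ with $|p|^2-|\tilde p|^2=1$
on the unit circle. Then $|\tilde p/p|<1$ in the closed disc. Put
$r_0=\tilde p(0)/p(0)$ and
\[
p_1=\frac{p-\bar r_0\tilde p}{\sqrt{1-|r_0|^2}},\qquad
\tilde p_1=\frac{\tilde p-r_0p}{z\sqrt{1-|r_0|^2}} .
\]
The new pair satisfies the same identity on the circle, $p_1$ has no
zeros in the disc, and $p_1(0)>0$. Clearly $\deg\tilde p_1\le n-1$. For
$n\ge1$, the coefficient of $z^n$ in the identity then gives
$\deg p_1\le n-1$. Iterating, we find for $|z|=1$
\begin{equation}
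p(z)=\bigl[U(r_0)U(r_1z)\cdots U(r_nz^n)\bigr]_{11},\qquad
U(r)=\frac{1}{\sqrt{1-|r|^2}}\begin{pmatrix}1&\bar r\\ r&1\end{pmatrix}.
\end{equation}

On the other hand $1/t=[M_0\cdots M_n]_{11}$, where
\[
M_j=I+\frac{i\alpha_j}{2k}
\begin{pmatrix}1&e^{-2ikX_j}\\-e^{2ikX_j}&-1\end{pmatrix}
=U\bigl(-i\sin\theta_j\,e^{2ikX_j-i\theta_j}\bigr)Z(\theta_j).
\]
Here $\tan\theta_j=\alpha_j/2k$ and
$Z(\theta)=\mathrm{diag}(e^{i\theta},e^{-i\theta})$. Since
$Z(\theta)U(r)=U(re^{-2i\theta})Z(\theta)$, all the $Z$ can be moved to
the right. The argument of the $j$th factor $U$ becomes
\[
-i\sin\theta_j\exp\Bigl(2ikX_j-i\theta_j-2i\sum_{m<j}\theta_m\Bigr).
\]
Choose $\alpha_j$ so that $\sin\theta_j=|r_j|$ at $k=k_0$. Then choose
$X_j\in[0,nd]$, within $\pi/k_0$ of $jd$, so that this argument equals
$r_j$ at $k=k_0$. On the band it differs from $r_je^{2iqjd}$ by
$O(1/k_0)$, and the same holds for the derivatives. This proves the
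lemma.

\subsection{A continuum of resonances with a flat response}

We next construct a function $H$ which $\ln p$ will approximate. Take
parameters $0<\ell_1<D_1$, $B_1$, $d$ and $\Lambda\ge4$, such that
\begin{equation}
\beta\equiv B_1d<\frac\pi2,\qquad
\zeta\equiv\tanh\frac{\Lambda\beta}{\pi}<\eta_1\equiv\frac{\ell_1}{D_1},
\qquad\mbox{and put}\quad
\nu^2=\frac{\eta_1^2-\zeta^2}{1-\zeta^2}.
\label{param}
\end{equation}
For $\im w>0$ let
\begin{equation}
\chi(w)=\frac{\Lambda}{2\pi i}
\ln\frac{\sin[(w-B_1)d]}{\sin[(w+B_1)d]},\qquad
\Xi(\chi)=\int_0^\chi\frac{ds}{\sqrt{\nu^2+(1-\nu^2)\tanh^2s}} .
\end{equation}
The function $\chi$ has period $\pi/d$, and
$\chi(i\infty)=\Lambda\beta/\pi$. The ratio $2\re\chi/\Lambda$ is the
harmonic measure of $[-B_1,B_1]$ and its translates, that is, the
bounded harmonic function equal to 1 on these intervals and to 0 on the
rest of the real axis.

For $\re\chi>0$ we have $\re\tanh\chi>0$. The radicand therefore avoids
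the negative axis, and $\re\Xi'>0$. Define
\begin{equation}
W(w)=\ell_1\,\Xi'(\chi(w)),\qquad H(w)=-i\int_0^w(W-D_1)\,dw' .
\end{equation}
Then $\re W>0$, and the choice of $\nu$ gives $W(i\infty)=D_1$. Hence
$H$ is periodic as well. Since
$\Xi'=[1-(1-\nu^2)/\cosh^2\chi]^{-1/2}$, there is an absolute constant
$C$ such that
\begin{equation}
|W-\ell_1|\le C\ell_1e^{-2\re\chi}\qquad(\re\chi\ge2).
\label{flat}
\end{equation}
Near the band, $H$ is thus very close to $i(D_1-\ell_1)w$.

The Herglotz representation of $W$ in the variable $e^{2iwd}$,
integrated once, reads
\begin{equation}
H(w)=\mathrm{const}+\frac1\pi\int_0^{\pi/d}
\ln\bigl(1-e^{2id(w-x)}\bigr)\,d\rho(x),
\label{rep}
\end{equation}
where $\rho$ is a positive measure of mass $\pi D_1/d$. We may regard
$\rho/\pi$ as a density of resonances.

The attenuation is decided by how far $\re H$ falls outside the band. We
claim that for all $\im w>0$
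\begin{equation}
\re H(w)\ge-\frac{\Lambda B_1\ell_1}{\pi}\,\frac{1-\nu^2}{\nu^2}
-C\ell_1B_1e^{-\Lambda}.
\label{floor}
\end{equation}
By (\ref{rep}), $\re H$ is the Poisson integral of its boundary values.
These are even and periodic, so it suffices to take real $w$ between $0$
and $\pi/2d$. For $w<B_1$, (\ref{flat}) gives
$|\re H|\le C\ell_1B_1e^{-\Lambda}$.

For $w>B_1$ we have $\chi=i\varphi$, with $\varphi>0$ and
$\tan(wd)=\tan\beta\,\coth(\pi\varphi/\Lambda)$. Therefore
\begin{equation}
g(\varphi)\equiv-\frac{dw}{d\varphi}
=\frac{\pi}{\Lambda d}\,
\frac{\sin\beta\cos\beta}{\sin^2\beta+\sinh^2(\pi\varphi/\Lambda)},
\qquad 0\le-g'\le\frac{2\Lambda B_1}{\pi\varphi^3}.
\end{equation}
The last step uses $x^3\cosh x\le\sinh^3x$, which follows by comparing
Taylor coefficients. Direct integration gives $\sinh\Xi=\sinh\chi/\nu$.
This never lies in $[-i,i]$ when $\re\chi>0$, so $\re\Xi>0$ there, and
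\[
\re\Xi(i\varphi)=\Psi(\varphi)\equiv
\arcosh\max\bigl(1,|\sin\varphi|/\nu\bigr).
\]
Thus $d\re H/d\varphi=\ell_1g\Psi'$. Integrating by
parts,\footnote{To pass around the point $B_1$, use the arcs
$\im\chi=j\pi$, $0\le\re\chi\le\Lambda/2$. They shrink to $B_1$ as
$j\to\infty$, and on them $|W|\le\ell_1/\nu$.}
\[
\re H(w)-\re H(B_1-0)
=\ell_1g\Psi-\ell_1\int_\varphi^\infty\Psi\,|g'|\,d\varphi'
\ge-\frac{\Lambda B_1\ell_1}{\pi}\,J,
\]
where $J=2\int_0^\infty\Psi\varphi^{-3}d\varphi$.

The function $(\Xi-\chi/\nu)/\chi^3$ is regular at zero. It is
$O(|\chi|^{-2})$ in the first quadrant, because $\Xi-\chi$ is bounded.
We may therefore rotate the contour to the real axis and integrate by
parts:
\[
J=2\int_0^\infty\frac{s/\nu-\Xi(s)}{s^3}\,ds
=\int_0^\infty\frac{1/\nu-\Xi'(s)}{s^2}\,ds
\le\frac{1-\nu}{\nu^2}+\frac{1-\nu}{\nu}=\frac{1-\nu^2}{\nu^2}.
\]
The two terms come from $\tanh s\le s$ for $s<1$, and $\tanh s\le1$ for
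$s>1$. This proves (\ref{floor}).

\subsection{Superluminal passage of a packet through a finite array}

Fix a small $\gamma>0$, and choose
\begin{gather*}
\ell_1=(1-\gamma)\ell,\qquad D_1=D-\gamma\ell,\qquad
B_1=(1+\gamma)B,\qquad h=\gamma^2B,\\
\Lambda=(1+2\gamma)\ln(\ell B),\qquad
n=\Bigl\lceil\frac{\Lambda B_1D}{\pi\artanh(\sigma\eta_1)}\Bigr\rceil,
\qquad d=D/n .
\end{gather*}
Then $D_1-\ell_1=L$, $\zeta\le\sigma\eta_1$ and $\beta\to0$, so
(\ref{param}) holds. Since
$(1-\nu^2)/\nu^2=(1-\eta_1^2)/(\eta_1^2-\zeta^2)$, eq.~(\ref{floor})
becomes
\begin{equation}
\re H\ge-A_0-o(1),\qquad
A_0=\frac{\Lambda B_1}{\pi(1-\sigma^2)}
\Bigl(\frac{L^2}{\ell_1}+2L\Bigr).
\label{A0}
\end{equation}
In the rectangle $|\re w|\le B$, $0<\im w\le h$, the harmonic measure of
$[-B_1,B_1]$ is at least $1-2h/(\pi\gamma B)\ge1-\gamma$. Also
$(1-\gamma)(1+2\gamma)>1$. So (\ref{flat}) gives, for $|q|\le B$,
\begin{equation}
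W(q+ih)=\ell_1+o(1/B),\qquad H(q+ih)=iLq-Lh+o(1).
\label{onband}
\end{equation}

We now replace the continuum by $n$ resonances, using the centroid rule
of potential theory \cite{Totik}. Add the uniform density $\gamma\ell$
to $\rho$. This does not change (\ref{rep}), and it raises the mass to
$\pi D/d=n\pi$. Cut the measure into $n$ consecutive pieces of mass
$\pi$. They lie on intervals $I_j$ of length at most
$\Delta=\pi/(\gamma\ell)$. Move each piece to its centroid $x_j$.

The integrand $f(x)=\ln(1-e^{2id(w-x)})$ of (\ref{rep}) satisfies
\[
f''(x)=-\frac{d^2}{\sin^2[d(w-x)]}
=-\sum_{m=-\infty}^{\infty}\frac1{(w-x-m\pi/d)^2}.
\]
The $j$th replacement changes $H$ by at most
$\frac18|I_j|^2\max_{I_j}|f''|$. For $y=\im w\ge\Delta$, the modulus of
each term of the sum varies by at most a factor 4 over $I_j$. The total
change is therefore at most
\begin{equation}
\frac\Delta2\int_{-\infty}^\infty\frac{dx}{|w-x|^2}
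=\frac{\pi\Delta}{2y}.
\label{quant}
\end{equation}
This tends to zero uniformly for $y\ge h/2$, since
$\Delta/h=\pi/(\gamma^3\ell B)$.

Consequently there is a constant $c$ such that
\[
p(z)=c\prod_{j=1}^n\bigl(1-z\,e^{-2hd-2idx_j}\bigr)
\]
satisfies
\[
\ln p(e^{2iqd})=A_0+1+H(q+ih)+o(1)
\]
uniformly for real $q$. By (\ref{A0}), $|p|\ge1$ on the unit circle. The
zeros of $p$ lie outside the circle, so $|p|\ge1$ in the disc, and Lemma
1 applies. By (\ref{onband}) the resulting array satisfies (\ref{def})
with $A=A_0+1-Lh$ and distortion $o(1)$. Letting $\gamma$ tend to zero
sufficiently slowly, we obtain Result 1.

\subsection{The dwell time}

By Cauchy's estimate, the $q$ derivative of the error (\ref{quant}) at
height $h$ is $O(\Delta/h^2)=o(1/B)$. With (\ref{onband}) and Lemma 1,
the group delay $\tau_g$ at every point of the band is given by
\[
2k\,\tau_g=D+\partial_k\arg t=\ell+o(1/B).
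\]

The conditional dwell time, the real part of the weak value of the time
spent in $[0,D]$, is $\tau_d=-\partial\arg t/\partial V_0$, where $V_0$
is a constant added to the potential on $[0,D]$ \cite{Steinberg,AER}.
Its known relation to $\tau_g$ \cite{HFF} can be seen as follows. Let
$T$ be the real unimodular matrix which carries $(\psi,\psi')$ across
the barrier. It depends on $k$ and $V_0$ only through $k^2-V_0$, and
\begin{gather*}
e^{-ikD}/t=\tfrac12(T_{11}+T_{22})+\tfrac i2(T_{21}/k-kT_{12}),\\
|t|^{-2}=1+\tfrac14(T_{11}-T_{22})^2+\tfrac14(T_{21}/k+kT_{12})^2 .
\end{gather*}
The two times differ only through the explicit $k$ in the first line.
The second line then gives $2k|\tau_g-\tau_d|\le1/k$. For $k_0\gg B$
both times are therefore $\ell/2k$, to within a vanishing fraction of
the duration of the packet.

\section{The least attenuation and its relation to superoscillations}

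We need some standard facts about a general barrier \cite{DT}. The
function $k/t(k)$ is entire, and
\begin{equation}
|k/t(k)-k|\le C_V\,e^{2D\max(0,-\im k)} .
\label{jost}
\end{equation}
Both statements follow by iterating the Volterra equation for the Jost
solution, and this is unaffected by delta functions. Zeros of $1/t$ with
$\im k>0$ would be bound states, and $|t|\le1$ on the real axis. By the
maximum principle, $\ln(1/t)$ is analytic in the upper half plane and
has nonnegative real part there.

\medskip\noindent\textbf{Result 2.} \emph{Let $N>2\epsilon$. Every
barrier satisfying (\ref{def}) has $A\ge A_*$, with $A_*$ given by
(\ref{exact}). Finite arrays of repulsive delta functions come
arbitrarily close to $A_*$.}

\medskip
The idea is to regard the \emph{logarithm} of $e^{-iLq}/t$ as the
admittance of a passive network with a shunt capacitance $L$. Condition
(\ref{def}) asks that it be matched to the conductance $A$ over the
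band. This is the problem solved by Bode and Fano \cite{Bode,Fano}. We
use their argument in the following form.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $G$ be analytic, with
$\re G\ge0$, in the upper half plane. Suppose that it is continuous up
to a union $E$ of real intervals, on which $|G-a|\le r$, where $a>r>0$.
Put $\cosh\Lambda=a/r$, and let $\omega$ be the harmonic measure of $E$.
Then}
\begin{equation}
|G(q)|\le r\sinh\Lambda\;\coth\frac{\Lambda\omega(q)}{2}.
\label{two}
\end{equation}

Indeed, $S=(G-r\sinh\Lambda)/(G+r\sinh\Lambda)$ has modulus at most 1.
This map takes the disc $|G-a|\le r$ onto the disc
$|S|\le e^{-\Lambda}$. Since $\ln|S|$ is subharmonic,
$|S|\le e^{-\Lambda\omega}$, and (\ref{two}) follows. For $E=[-B,B]$ we
have $\omega(iy)=(2/\pi)\arctan(B/y)$.

To prove the lower bound, take $G=\ln(1/t)-iLq+i\phi_0$. With a suitable
branch, $|G-A|\le\epsilon$ on the band. Also $\re G\ge L\im q$. If
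$A>\epsilon$, write $A=\epsilon\cosh\Lambda$. Then
\[
Ly\le\epsilon\sinh\Lambda\;
\coth\Bigl(\frac\Lambda\pi\arctan\frac By\Bigr).
\]
Letting $y\to\infty$ gives
$\sinh\Lambda/\Lambda\ge LB/(\pi\epsilon)=N/(2\epsilon)$, that is,
$A\ge A_*$. If $A\le\epsilon$, adding a positive constant to $G$ would
give the same inequality for arbitrarily small $\Lambda$. This
contradicts $N>2\epsilon$.

To approach the bound, take $\epsilon'<\epsilon$ and $B'>B$. Define
$\Lambda'$ by $\sinh\Lambda'/\Lambda'=LB'/(\pi\epsilon')$, and let
\[
G(q)=\epsilon'\sinh\Lambda'\;
\coth\Bigl(\frac{\Lambda'}{2\pi i}\ln\frac{q-B'}{q+B'}\Bigr),\qquad
A'=\epsilon'\cosh\Lambda' .
\]
This function has positive real part in the upper half plane. It is
analytic across $(-B',B')$, where $|G-A'|=\epsilon'$. At infinity
$G=-iLq+O(1/q)$. By the Herglotz representation, $H_*=G+iLq$ still has
nonnegative real part, and it vanishes at infinity. Now put
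\[
\hat H(z)=H_*\Bigl(ih+\frac id\,\frac{1-z}{1+z}\Bigr),\qquad
\mbox{so that}\quad
\hat H(e^{2iqd})=H_*\Bigl(ih+\frac{\tan qd}{d}\Bigr).
\]
The function $\hat H$ is analytic in the unit disc and continuous on its
closure, with $\re\hat H\ge0$. For small positive $h$ and $d$ we have
$|\hat H-A'-iLq|<\epsilon$ on the band. Given $\gamma>0$, approximate
$e^{\hat H+\gamma}$ by a polynomial $p$, uniformly on the closed disc,
and so closely that $|p|\ge1$ and the strict inequality survives. Lemma
1 then gives an array with attenuation $A'+\gamma$. This tends to $A_*$
as $\gamma\to0$, $\epsilon'\to\epsilon$ and $B'\to B$, which proves
Result 2.

The same lemma shows that the constant in (\ref{count}) is the best
possible for amplitudes of the form (\ref{poly}), that is, for equally
spaced scatterers. If the $z_j$ are the zeros of $p$ and $D=nd$, then
\[
D+i\,\partial_q\ln p=(n-\deg p)\,d+d\sum_j\frac{z_j+z}{z_j-z}
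\]
has positive real part and equals $D$ at $q=i\infty$. Average this
function over real shifts in a window of length $\gamma B$. By
(\ref{def}), the average is within $2\epsilon/(\gamma B)$ of $\ell$ on
$|q|\le(1-\gamma/2)B$, and on the periodic translates of this interval.
Their harmonic measure at $i\infty$ is
$\omega=\min[1,(2-\gamma)Bd/\pi]$. Lemma 2 gives
$\tanh(\Lambda\omega/2)\le\eta$, with $\Lambda=(1+o(1))\ln(\ell B)$.
Hence
\[
n\ge(1-o(1))\frac{DB\ln(\ell B)}{\pi\artanh\eta}.
\]

It remains to explain the logarithm in $2A_*\simeq N\ln N$. The
amplitude $1/p$ is a power series in $z=e^{2iqd}$, and so a sum of
delays. On the band it imitates an advance for many periods. It is thus
a superoscillation in the sense of \cite{AER}. But a general
superoscillation is cheaper. Consider the extrapolation
polynomial, of the kind used in \cite{SS},
\[
Q(z)=\sum_{j=0}^n\binom{n+j-1}{j}(1-z)^j,\qquad 2Bd=\tfrac18 .
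\]
The binomial coefficient is at most $2^{n+j}$. Hence
$|Q-z^{-n}|\le2^{-n}$ on the band, and $|Q|\le2\cdot8^n$ on the circle.
So $Q/(2\cdot8^n)$ is a causal, passive filter with $LB=n/8$ and
$A=O(N)$.

Our lower bound used only that $t$ is analytic, bounded by 1, and
\emph{free of zeros}. The extra factor $\ln N$ is therefore the price of
having no zeros. It measures the gap noticed in \cite{MSW}, and it
applies equally to every passive minimum-phase medium or circuit.

\section{The cost of a short transit time}

Let $A_{\min}$ be the infimum of $A$ in (\ref{def}), over all barriers
on $[0,D]$ and all $k_0\ge2B$.

\medskip\noindent\textbf{Result 3.} \emph{In the limit (\ref{limit}),}
\begin{equation}
(1-o(1))\max\Bigl(1,\frac L\ell\Bigr)\le
\frac{2A_{\min}}{N\ln(\ell B)}\le
(1+o(1))\Bigl(\frac L\ell+2\Bigr).
\label{res3}
\end{equation}
\emph{For zero transit time, $L=D$, with $\epsilon$ fixed and
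$N\to\infty$,}
\begin{equation}
\Bigl(\frac{\pi\arcosh2}{32}-o(1)\Bigr)N^2\le2A_{\min}\le
C_\epsilon N^2 .
\label{zero}
\end{equation}

The two sides of (\ref{res3}) agree as $\eta\to0$. The arrays of section
2 are then optimal, including the constant. For fixed $\eta$ the two
sides differ by at most a factor 3, and we have not determined the
constant in between.

The upper bound in (\ref{res3}) is Result 1, with $\sigma$ tending
slowly to zero. For $\ell\ge L$ the lower bound follows from Result 2,
because $\ln N\ge\ln(\ell B)-O(1)$. For $\ell<L$ we must use the length
of the barrier. It enters through Wigner's causality condition
\cite{Wigner}, which we need in the complex plane.

Let $F(k)=ke^{-ikD}/t(k)$. By (\ref{jost}) and $|t|\le1$, the ratio
$\overline{F(\bar k)}/F(k)$ is bounded by $1+C_V/|k|$ in the upper half
plane. It is regular at $k=0$, and has modulus 1 on the real axis. Its
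modulus is therefore at most 1, which gives $\re(iF'/F)\ge0$ for real
$k\ne0$. By (\ref{jost}), $iF'/F$ is bounded in the upper half plane,
apart from a possible pole $i/k$ whose real part is positive. So
$\re(iF'/F)\ge0$ for all $\im k>0$.

To remove the factor $k$, define
\[
\Theta_0(k)=\ln\frac{F(k)}{k+iB}-\frac{ik}{B}
=\ln\frac1t-\ln\Bigl(1+\frac{iB}{k}\Bigr)-iD'k,\qquad D'=D+\frac1B .
\]
We still have $\re(i\Theta_0')\ge0$, because $\re[i/(k+iB)]\le1/B$. On
the band $|\ln(1+iB/k)|\le B/k\le1$. There $\Theta_0$ is within 2 of
$A-i(\ell+1/B)q$, apart from an imaginary constant. For
$0<\delta\le B$ put
\[
\Theta(q)=\frac{\pi B}{\delta}+
\frac1\delta\int_{-\delta/2}^{\delta/2}\Theta_0(k_0+q+s)\,ds,\qquad
B'=B-\frac\delta2 .
\]
On each horizontal line in the upper half plane, $\ln|1+iB/k|$ is
positive and has integral $\pi B$. Hence $\re\Theta\ge0$, as well as
$\re(i\Theta')\ge0$. Moreover
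\begin{equation}
\re\Theta(0)\le A+2+\frac{\pi B}{\delta},\qquad
\Bigl|i\Theta'(q)-\ell-\frac1B\Bigr|\le\frac4\delta
\quad\mbox{for } |q|\le B' .
\label{avg}
\end{equation}

The two positivity conditions combine into one
inequality.\footnote{Related inequalities for the quasimomentum of a
periodic potential are studied in \cite{KK}.}

\medskip\noindent\textbf{Lemma 3.} \emph{Let $\Theta$ be analytic for
$\im q\ge0$, with $\Theta+iD'q$ bounded. Suppose that $\re\Theta\ge0$
and $\re(i\Theta')\ge0$ on the real axis. Then $u(y)=\re\Theta(iy)$
satisfies $u\,u'\ge D'^2y$ for $y>0$.}

\medskip
To prove this, fix $y$. By the minimum principle $u(y)\ge D'y$, so we
may write $u(y)=D'\sqrt{K^2+y^2}$ with $K\ge0$. Let
$R(q)=\sqrt{K^2-q^2}$, with $R\simeq-iq$ at infinity. The function
$\Phi=\Theta-D'R$ is bounded, and $\re\Phi(iy)=0$. Consider
\[
\mathcal I=\re\int_{-\infty}^\infty
\Phi(q)\,\frac{iqR(q)}{(q^2+y^2)^2}\,dq .
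\]
For $|q|>K$ the kernel is positive and $\re\Phi=\re\Theta\ge0$. The
interval $|q|<K$ contributes
\[
\int_0^K\frac{q\sqrt{K^2-q^2}}{(q^2+y^2)^2}
\bigl[\im\Theta(-q)-\im\Theta(q)\bigr]dq .
\]
This is nonnegative too, since $\im\Theta$ is nonincreasing. So
$\mathcal I\ge0$. Closing the contour on the double pole at $iy$ gives
\[
\mathcal I=\frac{\pi}{2y}\re\bigl[i(\Phi R)'(iy)\bigr]
=\frac{\pi}{2y}\Bigl[\sqrt{K^2+y^2}\;u'(y)-D'y\Bigr],
\]
which proves the lemma. We apply it to our $\Theta(q+i\kappa)$, and let
$\kappa\downarrow0$.

Now take any $\lambda\ge\ell+1/B$ with $\lambda>4/\delta$, and put
$\cosh\Lambda=\lambda\delta/4$ and $b=\Lambda B'/\pi$. Apply Lemma 2 to
$i\Theta'+\lambda-\ell-1/B$, using (\ref{avg}) and
$\arctan x\ge x/(1+x)$. This gives
\[
u'(y)\le\lambda\coth\frac{b}{y+B'} .
\]
By Lemma 3, a small $u'$ forces a large $u$:
\[
u(0)=u(y)-\int_0^yu'\ \ge\
\frac{D^2y}{\lambda}\tanh\frac{b}{y+B'}
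-\lambda\int_0^y\coth\frac{b}{y'+B'}\,dy' .
\]
Set $y+B'=b/s$, with $0<s<\Lambda/\pi$, and $\mu=\lambda/D$. From
$\tanh s\ge s-s^3/3$ and $\coth x\le1+1/x$ we obtain
\[
u(0)\ge\frac{bD^2}{\lambda}\Bigl[1-\frac{\pi s}{\Lambda}-\frac{s^2}{3}
-\mu^2\Bigl(\frac1s+\frac1{2s^2}\Bigr)\Bigr].
\]
Choose $s=\sqrt{2\mu}$. For $\mu\le0.55$ we have
$\mu+\sqrt{\mu/2}\le13/12$, and therefore, provided
$\sqrt{2\mu}<\Lambda/\pi$,
\begin{equation}
A+2+\frac{\pi B}{\delta}\ \ge\
\frac{\Lambda B'D^2}{\pi\lambda}
\Bigl[(1-\mu)^2-\frac{\pi\sqrt{2\mu}}{\Lambda}\Bigr].
\label{master}
\end{equation}

For $\ell<L$ and $\ell B\to\infty$, take $\lambda=\ell+1/B$ and
$\delta=\gamma B$. Then $\Lambda=(1+o(1))\ln(\ell B)$, and
\[
A\ge\Bigl(1-\frac\gamma2-o(1)\Bigr)\frac{BL^2}{\pi\ell}\ln(\ell B).
\]
Since $\gamma$ is arbitrary, this completes the proof of (\ref{res3}).

For $\ell=0$, take $\delta=B$ and $\lambda=8/B$. Then
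$\Lambda=\arcosh2$, $B'=B/2$ and $\mu\to0$. Eq.~(\ref{master}) gives
$A\ge(1-o(1))\Lambda(DB)^2/(16\pi)$, which is the lower bound in
(\ref{zero}).

The upper bound is given by a rectangular barrier, as in \cite{SA}. For
height $K^2$, and $\kappa=\sqrt{K^2-k^2}$,
\[
e^{-ikD}/t=\cosh\kappa D+\tfrac i2(\kappa/k-k/\kappa)\sinh\kappa D .
\]
With $k_0=4B/\epsilon$ and $K=8k_0BD/\epsilon$, the right side is
$(iK/4k)\,e^{KD-k^2D/2K}(1+o(1))$ as $DB\to\infty$. On the band its
logarithm stays within $\epsilon$ of its value at $k_0$. So (\ref{def})
holds with $L=D$ and $A=O(KD)=O(N^2/\epsilon^2)$.

The bound (\ref{zero}) also covers the array of \cite{AER}, for which
$t\propto ke^{-ikD}$ on an interval $0<k<k_1$. On the upper half of that
interval, (\ref{def}) holds with $\epsilon=1$ and $L=D$. An exponent of
order at least $N^2$ is therefore forced on that model by its strictly
vanishing transit time. Allowing any fixed fraction of the free time
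reduces the exponent to order $N\ln N$.

\end{document}
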